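\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\lam}{\lambda_\infty}
\newcommand{\stmt}[1]{\par\smallskip\noindent\textbf{#1.}\ }
\newcommand{\pf}{\par\smallskip\noindent\textit{Proof.}\ }
\newcommand{\done}{\hfill$\square$\par\smallskip}

\begin{document}

\title{Exact oscillation law for localization in 1D random periodic-on-average systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dependence of the Lyapunov exponent on thickness disorder is determined for periodic-on-average layered systems, without assuming weak disorder or weak scattering. The exponent is given by a series that converges geometrically at a rate independent of the dielectric contrast. We prove that the oscillation seen in simulations at moderately large contrast occurs at every contrast and at every frequency where the layers reflect, and we find its nodes, wave form and sign. Its origin is the Fourier transform of the thickness distribution: at the band centre, the exponent increases monotonically for all contrasts if and only if this transform decreases monotonically. A maximum at intermediate disorder is shown to occur in dielectrics as well as in metals. The variance and the single parameter scaling ratio also oscillate, the latter about a value below one.
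\end{abstract}

\maketitle

Anderson localization \cite{Anderson} is an interference effect, and it therefore acts on light and sound as well as on electrons \cite{John}. Layered media are its simplest optical setting. When the phases acquired between scatterers are completely random, the Lyapunov exponent (LE) is fixed by the transmission of one scatterer \cite{ATAF,Berry}. For weak scatterers its variance is then fixed by the LE, which is called single parameter scaling (SPS) \cite{ATAF}.

Periodic-on-average systems (POAS) retain part of the Bragg coherence and behave differently. Disorder can raise the transmission in a gap \cite{Freilikher}, and gap states violate SPS \cite{Deych,LuanYe}; see also the simulations in Ref.~\cite{Barco}. Wang and Luan \cite{WL} found numerically that the LE and its variance oscillate as the disorder grows. They saw this at moderately large contrast and attributed it to overlapping bands. They also reported strong localization at intermediate disorder in metallic stacks, which they did not see in dielectrics. Existing analytic treatments assume weak disorder \cite{IKM,Godin,Schrader}, transfer matrices near the identity \cite{CLTT}, or completely random phases. The closest to the present problem is the expansion of Culver, Sathe and Roy \cite{Culver}, which allows any phase distribution but proceeds in powers of the reflection amplitude. We know of no controlled theory of the oscillation at finite contrast.

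This Communication has two aims. The first is to solve for the LE at arbitrary contrast and nonzero disorder, and to derive the law of the oscillation and its cause. The second is to apply the solution to metallic layers and to SPS. Fourier expansions of the phase distribution \cite{Lambert} and averaged infinite transfer matrices \cite{Pendry,CTT} are established tools. Our additional step is to estimate them in the conformally invariant Dirichlet norm, in which a layer of any reflectivity has norm at most one. All results below are analytic.

Consider identical homogeneous layers $A$ separated by lossless layers $B$ with wave number $k_B>0$ and thickness $d_B=\bar d(1+\sigma\xi)$. The variables $\xi$ are independent and, unless stated otherwise, uniform on $[-1,1]$, as in Ref.~\cite{WL}. One layer $A$ embedded in $B$ has transmission amplitude $t\neq0$ and reflection amplitude $re^{i\vartheta}$ from either side. We put $R=r^2$ and assume $0<r<1$. For the moment $A$ may absorb. If $t_N$ is the transmission amplitude of $N$ layers $A$, the LE, the variance and the scaling ratio are
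\begin{equation}
\lambda=-\lim_{N\to\infty}\frac{\langle\ln|t_N|\rangle}{N},\quad
v=\lim_{N\to\infty}\frac{\mathrm{Var}\ln|t_N|}{N},
\end{equation}
and $\tau=v/\lambda$. Division by the mean period, which does not depend on $\sigma$, converts $\lambda$ to a rate per unit length.

Let $\rho_n$ be the reflection amplitude of $n$ layers, with $\rho_0=0$. Adding a layer and summing the multiple reflections gives
\begin{equation*}
\rho_{n+1}=re^{i\vartheta}+\frac{t^2e^{2ik_Bd_B}\rho_n}{1+rz_{n+1}},\quad
|t_{n+1}|=\frac{|t\,t_n|}{|1+rz_{n+1}|},
\end{equation*}
where $z_{n+1}=-e^{i\vartheta+2ik_Bd_B}\rho_n$. Hence $z_1=0$ and
\begin{align}
&z_{n+1}=e^{i\psi_n}f(z_n),\quad f(z)=r-\frac{t^2e^{-2i\vartheta}z}{1+rz},\label{map}\\
&-\ln|t_N|=N\lam+\sum_{n=1}^N\ln|1+rz_n|.\label{sum}
\end{align}
Here $\lam=-\ln|t|$ is the random-phase value of the LE, and $\psi=\alpha+w\xi$ with
\begin{equation}
\alpha=2k_B\bar d+2\vartheta+\pi,\qquad w=2k_B\bar d\,\sigma .
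\end{equation}
The map $f$ is injective, and it sends the unit disc into itself because $A$ does not amplify. Only $\psi$ modulo $2\pi$ matters, so we allow all $w>0$. The range $\sigma<1$ of a given structure is $w<2k_B\bar d$.

If $A$ is lossless, then $t^2e^{-2i\vartheta}=-(1-R)$ and
\begin{equation}
f(z)=\frac{z+r}{1+rz},\qquad |\cos K|=\frac{|\cos(\alpha/2)|}{\sqrt{1-R}},\label{lossless}
\end{equation}
where $K$ is the Bloch phase per period at $\sigma=0$. We call $\alpha=0$ the gap centre and $\alpha=\pi$ the band centre. The parameters $R$, $\alpha$ and $w$ are treated as independent, and we write $\Delta=\lambda-\lam$.

To solve for $\Delta$, take the analytic functions $h=\sum h_mz^m$ on the disc, modulo constants, with the inner product $(h,\tilde h)=\sum_{m\ge1}m\,h_m\tilde h_m^*$. Then $\pi\|h\|^2$ is the area integral of $|h'|^2$. By a change of variables, the operator $Ch=h\circ f$ satisfies $\|C\|\le1$, and it is unitary if $A$ is lossless. Its matrix is given by the Taylor coefficients of the powers of $f$. Define
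\begin{gather*}
Dz^m=\chi_mz^m,\qquad \chi_m=\langle e^{im\psi}\rangle,\\
\ell(z)=\ln(1+rz),\qquad \kappa(z)=-\ln(1-rz).
\end{gather*}
Note that $(h,\kappa)=h(r)-h(0)$.

\stmt{Theorem 1}
Let $\psi$ have any distribution with $\chi:=\sup_{m\ge1}|\chi_m|<1$, as is the case whenever it has a density. Then $\Delta=\mathrm{Re}\,F$, where
\begin{equation}
F=\sum_{j\ge1}T_j,\qquad T_j=\big(D(CD)^{j-1}\ell,\kappa\big).\label{series}
\end{equation}
The first term is $T_1=\sum_{m\ge1}(-1)^{m+1}\chi_mR^m/m$, and for $j\ge2$
\begin{equation}
|T_j|\le\chi^{j-2}S,\qquad S=\sum_{m\ge1}\frac{|\chi_m|^2R^m}{m}.\label{bound}
\end{equation}

\pf
Put $Ph(z)=\langle h(e^{i\psi}f(z))\rangle$. Modulo constants $P=CD$. Since $f(0)=r$, we also have $Ph(0)-h(0)=(Dh,\kappa)$. Telescoping gives
\begin{equation}
\langle\ell(z_{n+1})\rangle=P^n\ell(0)=T_1+\dots+T_n.\label{partial}
\end{equation}
For $j\ge2$ write $T_j=(C(DC)^{j-2}D\ell,D^*\kappa)$. As $\|D\|=\chi$ and $\|D\ell\|^2=\|D^*\kappa\|^2=S$, Eq.~(\ref{bound}) follows. Now average Eq.~(\ref{sum}) and divide by $N$.
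\done

We will also need to compare two distributions, with operators $D$ and $\tilde D$. Summing the series gives $F=(D(1-CD)^{-1}\ell,\kappa)$. The resolvent identity then yields
\begin{equation}
\tilde F-F=\big((\tilde D-D)\tilde y,\hat y\big),\label{resolvent}
\end{equation}
where $y=(1-CD)^{-1}\ell$, $\tilde y=(1-C\tilde D)^{-1}\ell$ and $\hat y=(1-C^*D^*)^{-1}\kappa$.

We first treat the oscillation. For uniform $\xi$,
\begin{equation}
\chi_m=e^{im\alpha}\frac{\sin mw}{mw},\qquad \chi=\frac{|\sin w|}{w}.
\end{equation}
Thus the series converges for every $\sigma>0$. For $w\ge\pi$ the ratio $\chi$ is below $0.22$, whatever the contrast. Let $g(\psi)=\ln|1+Re^{i\psi}|$ and
\begin{align}
G(\alpha,w)&=\frac12\int_{\alpha-w}^{\alpha+w}g(\psi)\,d\psi\nonumber\\
&=\sum_{m\ge1}\frac{(-1)^{m+1}R^m}{m^2}\cos m\alpha\,\sin mw.\label{G}
\end{align}
We use the dilogarithm $\Li(x)=\sum_{m\ge1} x^m/m^2$ and the threshold
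\begin{equation}
c_n(R)=\frac R2+\frac{1-e^{-\pi R/3n}}{2R}<\min\Big\{\frac56,\ \frac R2+\frac{\pi}{6n}\Big\}.\label{cn}
\end{equation}
For the bound $5/6$, note that $c_n\le c_1$, that $dc_1/dR\ge\frac12-\frac{\pi^2}{36}>0$, and that $c_1(1)=1-\frac12e^{-\pi/3}<0.825$.

\stmt{Theorem 2}
For uniform $\xi$, every $R\in(0,1)$, every $\alpha$ and all integers $n\ge1$, the following hold.

(a) The wave form is $G/w$. For all $w>0$,
\begin{equation}
|w\Delta-G|\le\frac{\min\{\Li(R)|\sin w|,\ |\ln(1-R)|\sin^2w\}}{w-|\sin w|}.\label{wave}
\end{equation}

(b) $\Delta$ vanishes at the nodes $w=n\pi$, with slope
\begin{equation}
\frac{\partial\lambda}{\partial w}\Big|_{w=n\pi}=\frac{\ln|1+(-1)^nRe^{i\alpha}|}{n\pi}.\label{slope}
\end{equation}
It changes sign infinitely often.

(c) If $|\cos\alpha|>c_n(R)$, then throughout $n\pi<w<(n+1)\pi$
\begin{equation}
\sgn\,\Delta=\sgn(\cos\alpha\,\sin w).\label{sign}
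\end{equation}

(d) If $|\cos\alpha|<R/2$, then $\Delta$ has a further sign change in every interval $n\pi<w<(n+1)\pi$. For all large $n$ it has exactly one zero there.

\pf
(a) We have $\mathrm{Re}\,T_1=G/w$, so Theorem 1 gives $|w\Delta-G|\le w^2S/(w-|\sin w|)$. Here $w^2S=\sum R^m\sin^2(mw)/m^3$. Bound $\sin^2mw$ by $m|\sin w|$ or by $m^2\sin^2w$.

(b) By (a), $\Delta=G/w+O(\sin^2w)$ near a node. Also $G=0$ and $\partial_wG=g(\alpha+n\pi)$ there, which gives Eq.~(\ref{slope}). Since
\begin{equation*}
|1+Re^{i\alpha}|^2+|1-Re^{i\alpha}|^2=2+2R^2>2,
\end{equation*}
the slope is positive at all even nodes or at all odd nodes.

(c) Put $\delta=w-n\pi\in(0,\pi)$, $\beta=\alpha+n\pi$ and $c=\cos\beta$. Then $G(\alpha,w)=G(\beta,\delta)$, and the claim is that $\Delta$ has the sign of $c$. Let $\eta=\pi R/6n$. Using $\Li(R)\le\pi^2R/6$ and $w-\sin\delta\ge n\pi$ in Eq.~(\ref{wave}), we get
\begin{equation*}
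|w\Delta-G|\le\eta\sin\delta .
\end{equation*}
Because $G(\pi-\beta,\pi-\delta)=-G(\beta,\delta)$, it suffices to prove $G(\beta,\delta)>\eta\sin\delta$ for $c>c_n$.

Differentiation of Eq.~(\ref{G}) gives $\partial_\delta G=\frac14\ln Q(\cos\delta)$, with the convex quadratic
\begin{equation*}
Q(x)=(1+R^2+2Rcx)^2-4R^2(1-c^2)(1-x^2).
\end{equation*}
The condition $c>c_n$ says that $1+R^2-2Rc<e^{-2\eta}$. Moreover
\begin{equation*}
\cosh2\eta\le1+R^2(\cosh\tfrac\pi3-1)<1+R^2,
\end{equation*}
and so $1+R^2+2Rc>2+2R^2-e^{-2\eta}>e^{2\eta}$. Hence $u(x)=Q(x)-e^{4\eta x}$ satisfies $u(-1)<0<u(1)$.

Since $u'''<0$, the function $u$ has at most three real zeros. Since $u\to\pm\infty$ as $x\to\mp\infty$, one zero lies below $-1$ and one above $1$. Exactly one therefore lies in $(-1,1)$. The derivative of $G-\eta\sin\delta$ has the sign of $u(\cos\delta)$, so it is first positive and then negative. This function vanishes at $\delta=0$ and $\delta=\pi$, so it is positive between them.

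(d) Now the slope (\ref{slope}) is positive at all nodes, which forces a sign change between consecutive ones. Also $Q(\pm1)>1$, while $G(\beta,0)=G(\beta,\pi)=0$. By convexity of $Q$, the function $G(\beta,\cdot)$ rises, falls and rises again. It thus has exactly three zeros in $[0,\pi]$, all simple.

It remains to show that $w\Delta-G\to0$ together with its derivative. For $w\ge1$ we have $|\partial_w\chi_m|\le2/w$. So $D$ is Lipschitz in norm and strongly continuously differentiable, and Eq.~(\ref{resolvent}) gives $\partial_wF=((\partial_wD)y,\hat y)$. Both $\|y-\ell\|$ and $\|\hat y-\kappa\|$ are $O(1/w)$. Therefore $\partial_w(F-T_1)=O(w^{-2})$. As $F-T_1=O(w^{-2})$ too, the assertion follows.
\done

Part (c) covers every contrast and every $w>\pi$ when $|\cos\alpha|\ge5/6$. Since $c_n\to R/2$, parts (c) and (d) together give the exact number of zeros between high nodes at all frequencies except those with $|\cos\alpha|=R/2$.

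The nodes $\sigma_n=n\pi/(2k_B\bar d)$ are set by the optical thickness of the random layers alone. This accounts for the cases in which Ref.~\cite{WL} saw an oscillation. Its Model 2 has $\bar d=1$ and $k_B=2.5k$, where $k$ is the vacuum wave number. The first three gap centres lie near $k=0.85$, $1.8$ and $2.7$, where $\sigma_1\approx0.74$, $0.35$ and $0.23$. The range $\sigma<1$ then holds one, two and four nodes, and oscillations were reported in the second and third gaps only. The weakly scattering Model 1 was studied near $k=1.5$ with $k_B=1.1k$, so that $\sigma_1\approx0.95$. It oscillates too, but its first node lies at the end of the simulated range.

From now on $A$ is lossless. At the gap and band centres the sign law extends down to arbitrarily weak disorder. Call a density on the circle \emph{peaked} if it is even and nonincreasing in $|\theta|\in[0,\pi]$. For even densities, write $\nu\succeq\tilde\nu$ if $\nu$ gives at least as much mass as $\tilde\nu$ to every arc $[-s,s]$. Equivalently, $\int h\nu\ge\int h\tilde\nu$ for all bounded even $h$ that are nonincreasing in $|\theta|$. This is the circular version of Birnbaum's peakedness order \cite{Birnbaum}.

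\stmt{Theorem 3}
Let $\mu$ be the density of $\psi$ modulo $2\pi$.

(a) If $\mu\succeq\tilde\mu$ and both are peaked, then $\lambda\ge\tilde\lambda$.

(b) Suppose $\mu$ is not constant. Then $\Delta>0$ if $\mu$ is peaked, and $\Delta<0$ if $\mu(\cdot+\pi)$ is peaked.

(c) For uniform $\xi$, Eq.~(\ref{sign}) holds for all $w>0$ at $\alpha=0$ and $\alpha=\pi$. At $\alpha=0$, the LE is nonincreasing on $0<w\le\pi$.

\pf
Let $\nu_0$ be the uniform density, let $f\nu$ denote the image of $\nu$ under $f$, and put $\nu_{n+1}=\mu*f\nu_n$. Write $X(\theta)=\ln|1+re^{i\theta}|$. By Eq.~(\ref{partial}) and the mean value property of $P^n\ell$, we have $\Delta=\lim\int X\nu_n$. We use three facts.

(i) The map $f$ fixes $\pm1$, commutes with conjugation and is increasing on the upper half circle, so it preserves $\succeq$. The images of $\nu_0$ under $f$ and $f^{-1}$ are the Poisson kernels $p_r$ and $p_{-r}$, and $p_r$ is peaked. Since $f\nu=2\pi p_r\cdot(\nu\circ f^{-1})$, the map $f$ also preserves peakedness.

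(ii) A peaked density is a mixture of uniform densities on arcs $[-s,s]$. If $h$ is even and nonincreasing in $|\theta|$, then $h(\theta+s)\le h(\theta-s)$ for $\theta,s\in(0,\pi)$, so its average over such an arc is of the same kind. Convolution with a peaked density therefore preserves both peakedness and $\succeq$. An additional shift by $\pi$ reverses $\succeq$.

(iii) Among arcs of given length, the one centred at $0$ has the largest mass under a peaked density $\nu$. Hence convolution with any even density lowers $\nu$ in the order $\succeq$. In the same way it raises $p_{-r}$.

For (a), all $f\nu_n$ are peaked by (i) and (ii). Induction then gives
\begin{equation*}
\nu_{n+1}=\mu*f\nu_n\succeq\tilde\mu*f\nu_n\succeq\tilde\mu*f\tilde\nu_n=\tilde\nu_{n+1}.
\end{equation*}

For (b), suppose first that $\mu$ is peaked. Then $\nu_1=\mu*p_r\succeq\nu_0$, so the sequence $\nu_n$ increases. Thus $\Delta\ge\int X\nu_1=\int g\mu$. This is positive, since $g$ has mean zero and is strictly decreasing in $|\theta|$.

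Suppose next that $\mu'=\mu(\cdot+\pi)$ is peaked. By (iii), $\nu_1=\mu'*p_{-r}\succeq p_{-r}$, and so $f\nu_1\succeq\nu_0$. Equality is impossible, because the first Fourier coefficient of $\nu_1$ has modulus $|\chi_1|r<r$. One step of the recursion now reverses the order, so $\nu_2\preceq\nu_0$. Two steps preserve it, so $\nu_{2n}$ decreases. Hence
\begin{equation*}
\Delta\le\int X\nu_2=\int(\mu*X)\,f\nu_1<0,
\end{equation*}
since $\mu*X$ has mean zero and, by the arc representation in (ii), is strictly increasing in $|\theta|$.

For (c), write $w=n\pi+\delta$ with $n\ge0$ and $0<\delta<\pi$. The density $\mu$ equals $(n+1)/2w$ on the arc of half-width $\delta$ centred at $\alpha+n\pi$, and $n/2w$ elsewhere. Apply (b), and then (a) with $n=0$.
\done

Part (c) proves disorder-enhanced transmission \cite{Freilikher} at the gap centre for any contrast. It also shows that gaps and bands exchange roles at each node. For $\pi<w<2\pi$ the gap centre has a smaller LE than a band centre with the same $R$.

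To identify the cause of the oscillation, let $\xi$ have any even density, with characteristic function $\phi$. Then $\chi_m=e^{im\alpha}\phi(mw)$.

\stmt{Theorem 4}
(a) At the band centre, $\lambda\le\lam$ for all $R$ and $w$ if and only if $\phi\ge0$. There, $\lambda$ is nondecreasing in $w$ for all $R$ if and only if $\phi$ is nonincreasing on $(0,\infty)$.

(b) Let $\xi$ be Gaussian or a scale mixture of Gaussians. For every $R$, the LE is nondecreasing in $w$ at the band centre and nonincreasing at the gap centre.

(c) Suppose $\phi(x)=x^{-s}[a\cos(x-x_0)+o(1)]$ as $x\to\infty$, with $s>0$ and $a\ne0$, as for the densities proportional to $(1-\xi^2)^{s-1}$. Then $\Delta$ changes sign infinitely often, for every $R$ and $\alpha$.

\pf
(a) Let $Jh(z)=h(-z)$. At $\alpha=\pi$ we have $D=J\Phi$, where $\Phi$ is diagonal with real entries $\phi_m=\phi(mw)$. From $f^{-1}(z)=-f(-z)$ we get $C^*=JCJ$, and $J\kappa=-\ell$. Therefore $\hat y=-Jy$. Along a straight segment between two such operators $\Phi$, Eq.~(\ref{resolvent}) becomes
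\begin{equation}
d\lambda=-\sum_{m\ge1}m\,|y_m|^2\,d\phi_m .\label{mono}
\end{equation}
Thus $\lambda$ is nonincreasing in every $\phi_m$. Comparison with $\Phi=0$ gives the first sufficiency claim, and comparison of two values of $w$ gives the second.

For necessity let $R\to0$ at fixed $w$. Then $C\to1$ strongly, and $\ell/r$ and $\kappa/r$ tend to $z$ in norm. By Theorem 1, $\Delta/R\to-\phi(w)/[1+\phi(w)]$. This limit is a strictly decreasing function of $\phi(w)$ and vanishes when $\phi(w)=0$.

(b) Here $\phi$ is decreasing, so (a) settles the band centre. A Gaussian wrapped on the circle is peaked, by Jacobi's product formula for the theta function. By fact (iii) above, it decreases in the order $\succeq$ as its variance grows. Both properties pass to mixtures, and Theorem 3(a) applies.

(c) In Theorem 1 we have $\chi\to0$ and $S=O(w^{-2s})$. Hence
\begin{equation*}
w^s\Delta=a\sum_{m\ge1}\frac{(-1)^{m+1}R^m}{m^{1+s}}\cos m\alpha\,\cos(mw-x_0)+o(1).
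\end{equation*}
The sum is periodic with mean zero. It is not identically zero, since $\cos\alpha$ and $\cos2\alpha$ cannot both vanish.
\done

Gaussian disorder also smears the bands into one another, yet by (b) it produces no oscillation at either centre. Band overlap is therefore not a sufficient explanation. By (a), strong scattering cannot create an oscillation at the band centre for a distribution that shows none in the weak scattering limit.

We turn to metallic layers. Above its plasma frequency a lossless metal has $0<\epsilon_B<1$ and real $k_B$, so all the results apply to it. At a fixed frequency, divide both dielectric constants by $\epsilon_B$ and multiply all thicknesses by $\sqrt{\epsilon_B}$. This leaves $R$, $\alpha$ and $w$ unchanged and turns the metal--vacuum stack into a dielectric one. Every curve $\lambda(\sigma)$ of the metallic stack thus also belongs to a dielectric stack. Moreover, a maximum at intermediate disorder is the general rule.

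\stmt{Corollary}
Suppose $|\cos(\alpha/2)|\le1-R/2$, which includes all pass bands, all band edges and an adjoining part of each gap. For uniform $\xi$, the LE attains its maximum at a finite $w>0$, and this maximum exceeds both the periodic value $\lambda(0)$ and $\lam$. If also $\cos\alpha>R/2$, there is a local maximum exceeding both values in $0<w<\pi$.

\pf
We have $\cosh\lambda(0)=\max\{1,|\cos K|\}$ and $\cosh\lam=(1-R/2)/\sqrt{1-R}$. By Eq.~(\ref{lossless}), the hypothesis means $\lambda(0)\le\lam$. Joining two stacks gives $|t_{N+N'}|\ge|t_Nt_{N'}|/2$, so $\lambda=\inf_N\langle\ln(2/|t_N|)\rangle/N$ by subadditivity. It is therefore upper semicontinuous on $w\ge0$. By Theorem 2 it exceeds $\lam$ somewhere and tends to $\lam$ as $w\to\infty$. This proves the first claim. If $\cos\alpha>R/2$, the slope (\ref{slope}) is negative at $w=\pi$. Then $\lambda>\lam$ just below that node, and the same argument applies on $[0,\pi]$.
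\done

Finally we consider the variance and SPS, again for uniform $\xi$. The random-phase values are
\begin{equation}
v_\infty=\tfrac12\Li(R),\qquad \tau_\infty=\frac{\Li(R)}{-\ln(1-R)}<1 .
\end{equation}
Two layers $A$ separated by the phase $\psi$ have reflectance $R_2(\psi)=1-(1-R)^2e^{-2g(\psi)}$. Define
\begin{gather}
V(\psi)=g(\psi)^2+\tfrac12\Li\big(R_2(\psi)\big),\nonumber\\
U(\alpha,w)=\frac12\int_{\alpha-w}^{\alpha+w}\big[V(\psi)-\Li(R)\big]\,d\psi .
\end{gather}

\stmt{Theorem 5}
Fix $R$. When $|\sin w|/w$ is small enough, that is, near each node and for all large $w$,
\begin{equation}
v=v_\infty+\frac{U(\alpha,w)}{w}+O\Big(\frac{\sin^2w}{w^2}\Big).\label{var}
\end{equation}
For every $R$ and $\alpha$, both $v-v_\infty$ and $\tau-\tau_\infty$ vanish at all nodes and change sign infinitely often.

\pf
Start the recursion (\ref{map}) from a point $z_1$ uniform on the unit circle, instead of $z_1=0$. The product $\prod_{n\le N}(1+rz_n)$ is the denominator of a disc automorphism in $z_1$. The sum in Eq.~(\ref{sum}) therefore changes by $\ln|1+\rho z_1|$, where $|\rho|<1$ and $\rho$ depends only on the phases. Given the phases, this term has mean zero and variance $\frac12\Li(|\rho|^2)\le\pi^2/12$. So $v$ is unchanged.

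On continuous functions on the circle, write $P=\Pi+\mathcal E$, where $\Pi$ is the uniform average. The density $\mu$ given in the proof of Theorem 3(c) yields
\begin{equation*}
\|\mathcal E\|\le\int|\mu-\nu_0|=\frac{2\delta(\pi-\delta)}{\pi w}=O\Big(\frac{|\sin w|}{w}\Big).
\end{equation*}
The moment generating function of the sum is $\Pi(e^{sX}P)^N1$. For $\mathcal E=0$, the operator $e^{sX}P$ has rank one, with eigenvalue
\begin{equation*}
Z(s;R)=\Pi e^{sX}=1+\tfrac14s^2\Li(R)+O(s^3).
\end{equation*}
We use the standard analytic perturbation theory of an isolated eigenvalue \cite{Kato}. For small $\mathcal E$ and $s$ in a small complex disc, there is a simple dominant eigenvalue $e^{\Lambda(s)}$, analytic in $s$, so that $v=\Lambda''(0)$. Uniformly in $s$,
\begin{equation*}
\Lambda(s)=\ln Z+Z^{-2}\,\Pi\big(e^{sX}\mathcal Ee^{sX}\big)+O(\|\mathcal E\|^2).
\end{equation*}
Now
\begin{equation*}
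(1+rz)\big(1+re^{i\psi}f(z)\big)=1+Re^{i\psi}+r(1+e^{i\psi})z ,
\end{equation*}
and $R|1+e^{i\psi}|^2=R_2e^{2g}$. Hence
\begin{equation*}
\Pi\big(e^{sX}\mathcal Ee^{sX}\big)=\int(\mu-\nu_0)\,e^{sg}Z(s;R_2)\,d\psi .
\end{equation*}
Differentiate twice at $s=0$, using Cauchy's estimate for the remainder. The correction to $v_\infty$ is $\int(\mu-\nu_0)V$. Also $\int\nu_0V=\Li(R)$, since this is the variance of two independent terms $X$. This proves Eq.~(\ref{var}) and, with Theorem 2, the values at the nodes.

For $\gamma=0$ or $\gamma=\tau_\infty$ we now have
\begin{equation*}
(v-v_\infty)-\gamma\Delta=(U-\gamma G)/w+O(w^{-2}).
\end{equation*}
For $\gamma=\tau_\infty$ the left side equals $\lambda(\tau-\tau_\infty)$. The function $U-\gamma G$ is odd and periodic in $w$, so it suffices to show that it is not identically zero. If it were, the even function $b=V-\Li(R)-\gamma g$ would be odd about $\alpha$, and hence
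\begin{equation}
b(\psi+2\alpha)=-b(\psi).\label{anti}
\end{equation}
Put $Y=1+R^2+2R\cos\psi$. Landen's identity $\Li(1-x)+\Li(1-1/x)=-\frac12\ln^2x$ gives
\begin{equation*}
b=-\Big(2\lam+\frac\gamma2\Big)\ln Y-\frac12\Li\Big(1-\frac{Y}{(1-R)^2}\Big)+\text{const}.
\end{equation*}
This is analytic in the strip $|\mathrm{Im}\,\psi|<\ln(1/R)$. It is unbounded there only near the points $\pi\pm i\ln(1/R)$ modulo $2\pi$, where $\ln Y$ diverges and the dilogarithm stays finite. Equation (\ref{anti}) extends to the strip, so the shift by $2\alpha$ must preserve these points. Then $2\alpha$ is a multiple of $2\pi$ and $b=-b$, which is impossible.
\done

The deviations of $\tau$ at large disorder are therefore systematic. The ratio performs a damped oscillation about $\tau_\infty=1-R/4+O(R^2)$, and at no fixed nonzero reflectance does it tend to the SPS value $1$.

In conclusion, we have obtained the LE of POAS with random layer thickness as a convergent series at arbitrary contrast. For uniform disorder the LE, its variance and the scaling ratio oscillate at every contrast, with common nodes $\sigma_n=n\pi/(2k_B\bar d)$. The oscillation comes from the Fourier transform of the thickness distribution, and the maximum at intermediate disorder does not require dispersion. Two cases remain outside these results. The sign of $\Delta$ is not given in closed form at all frequencies, in particular before the first node away from the two centres, although Eq.~(\ref{series}) determines $\Delta$ there to any accuracy. Absorption is covered only in the fixed layers, by Theorems 1 and 2. Absorption in the random layers, as in Model 4 of Ref.~\cite{WL}, is not treated.

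\end{document}
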